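\documentclass[conference,a4paper,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\SNR}{\textsf{SNR}}
\newcommand{\Var}{\textsf{Var}}
\newcommand{\Ts}{T_{\mathrm{s}}}
\allowdisplaybreaks

\begin{document}

\title{On the Capacity of Wiener Phase Noise Channels\\ at High Signal-to-Noise Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linearly modulated waveform is sent through Wiener phase noise and additive white Gaussian noise, and the receiver integrates and samples $L$ times per symbol. The fading caused by the receive filter is treated exactly. For rectangular pulses, the capacity is determined to within a constant, uniformly in $L$ and in the signal-to-noise ratio (SNR). If $L$ grows as $\SNR^\alpha$, the pre-log equals $\min\{2\alpha,(1+\alpha)/2,3/4\}$. If $L$ grows faster than $\SNR^{1/3}$, the capacity is determined up to a vanishing term. In particular, the capacity with an unrestricted receiver is $\frac34\log\SNR-\frac14\log(\beta\Ts)+\chi+o(1)$, where $\beta$ is the linewidth, $\Ts$ is the symbol interval and $\chi\approx-0.87$ nats. For every pulse confined to one symbol interval, the capacity with an unrestricted receiver is found to within a constant.
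\end{abstract}

\section{Introduction}
Oscillator phase noise limits coherent communication once the additive noise is small. Lapidoth \cite{Lap02} showed that the symbol-rate model $Y_k=X_ke^{j\Theta_k}+N_k$ has capacity pre-log $1/2$ when the phase noise has a finite entropy rate. This model leaves out the receive filter, which turns phase fluctuations into amplitude fading \cite{FV88}. The omission matters, since Lapidoth and Moser \cite{LM03} proved that capacity grows only double-logarithmically under regular fading.

Ghozlan and Kramer \cite{GK13} therefore started from the waveform channel
\begin{align}
r(t)=x(t)e^{j\theta(t)}+n(t) \label{eq:wave}
\end{align}
with Wiener phase noise $\theta(t)$, rectangular pulses, and a receiver that takes $L$ integrated samples per symbol. They showed that amplitude modulation achieves pre-log $1/2$ if $L$ grows as $\SNR^{1/2}$, and later that $\SNR^{1/3}$ suffices \cite{GK17}. Barletta and Kramer \cite{BKlow} added phase modulation. For $L=\lceil\SNR^\alpha\rceil$ and $0<\alpha<1$, they proved that the pre-log is at least
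\begin{align}
\min\{2\alpha,\ (1+\alpha)/2,\ 3/4\}. \label{eq:prelog}
\end{align}
To our knowledge, this is the best result available for (\ref{eq:wave}).

Matching converses are known for a simplified model in which the fading is dropped. Its pre-log is $\min\{(1+\alpha)/2,3/4\}$ \cite{GK14,BKup,BR17}; see also \cite{BR20}. These converses do not apply to (\ref{eq:wave}). Barletta and Rini \cite{BR17} asked whether $3/4$ is a limit of the physical channel, whether the model with fading has a larger pre-log, and whether a non-constant pulse does better. Other pulses were considered in \cite{GK17,NB17}, and it was conjectured in \cite{GK13} that the qualitative behavior does not depend on the pulse.

We answer the three questions of \cite{BR17}. We determine the capacity to within a constant for all $L$, which shows that (\ref{eq:prelog}) is the exact pre-log for every $\alpha\ge0$. We find the constant term whenever $L$ grows faster than $\SNR^{1/3}$, including the case of an unrestricted receiver. We also show that a time-limited pulse affects the pre-log only through its energy near the symbol boundaries.

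Several ingredients are borrowed. The split into amplitude and phase and the energy detector are from \cite{GK13}, and differential phase detection is from \cite{GK14,BKlow}. Fisher information was used for the simplified model in \cite{BR17}. Khanzadi et al.\ \cite{Kha15} obtained correlated amplitudes by optimizing the input of the symbol-rate model. The main new steps are Fisher information bounds for the exact filtered process, and a two-sided estimate of the phase jump between symbols for which the converse and the achievability have the same constant.

Sections \ref{sec:ct} and \ref{sec:dt} give the models, and Sec.~\ref{sec:res} states the results. The upper and lower bounds are derived in Sec.~\ref{sec:up} and Sec.~\ref{sec:low}. Sections \ref{sec:disc} and \ref{sec:conc} discuss the results and conclude. Three technical lemmas are proved in the Appendix.

\section{Continuous-Time Model}\label{sec:ct}
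Logarithms are natural, $j=\sqrt{-1}$, $h(\cdot)$ is differential entropy, $X_1^n=(X_1,\ldots,X_n)$, and $x^+=\max\{x,0\}$. We scale time so that the symbol interval $\Ts$ becomes one, and we scale amplitude so that the additive noise has unit spectral density. The channel is
\begin{align}
dR(t)=X(t)e^{j\Theta(t)}\,dt+dN(t),\qquad 0\le t\le n,
\end{align}
where $\int f\,dN$ is circularly-symmetric complex Gaussian with variance $\int|f|^2$. The phase $\Theta(t)$ is a Wiener process with $\Theta(0)$ uniform on $[-\pi,\pi)$. Its increments have variance $\gamma=2\pi\beta\Ts$ per unit time, where $\beta$ is the linewidth. The input, $\Theta$ and $N$ are independent. The transmitter sends
\begin{align}
X(t)=\sum_{m=1}^nX_m\,g(t-m+1),\qquad \frac1n\sum_{m=1}^n\E|X_m|^2\le\rho,
\end{align}
where $\rho=\SNR$ and the pulse $g$ has unit energy and vanishes outside $[0,1)$. The rectangular pulse equals $1$ on $[0,1)$.

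We fix an arbitrary $\gamma_0$ and assume $0<\gamma\le\gamma_0$ and $\rho\ge1$. The letter $c$ denotes positive constants that depend only on $\gamma_0$, and $a\lesssim b$ means $a\le cb$. In the proofs of Theorems \ref{th:exact} and \ref{th:pulse}, $\gamma$ is fixed and $c$ may depend on it.

\section{Discrete-Time Model}\label{sec:dt}
Let $\Delta=1/L$ and $I_k=[(k-1)\Delta,k\Delta)$. The multi-sample receiver observes $\Y=Y_1^{nL}$, where $Y_k=\int_{I_k}dR$. For the rectangular pulse,
\begin{align}
Y_k=X_{\lceil k/L\rceil}\,\Delta\,e^{j\Theta_k}F_k+N_k,\qquad \Theta_{k+1}=\Theta_k+W_k, \label{eq:dt}
\end{align}
where $\Theta_k=\Theta((k-1)\Delta)$ and the $N_k$ are independent and identically distributed (i.i.d.) with variance $\Delta$. The pairs $(F_k,W_k)$ are i.i.d.\ copies of
\begin{align}
F=\int_0^1e^{j\varepsilon B(t)}dt,\qquad W=\varepsilon B(1),\qquad \varepsilon^2=\gamma\Delta,
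\end{align}
where $B$ is a standard Wiener process.

We write $L=\infty$ and $\Delta=0$ for the unrestricted receiver, for which $\Y$ is the whole waveform $R$. Its mutual informations are the increasing limits of those for $L=2^i$. Hence an upper bound that is the same for all finite $L$ also holds for $L=\infty$. As in \cite{GK17,BKlow}, the capacity is
\begin{align}
C_L(\rho)=\lim_{n\to\infty}\frac1n\sup I(X_1^n;\Y),
\end{align}
where the supremum is over all inputs that meet the power constraint. The limit exists by superadditivity.

Write $X_m=A_me^{j\Phi_m}$. Rotating the symbols by i.i.d.\ uniform angles cannot decrease $I(X_1^n;\Y)$, because a receiver that is told the angles can undo them. We therefore always take $\Phi_1^n$ i.i.d.\ uniform and independent of $A_1^n$, and we write
\begin{align}
I(X_1^n;\Y)=I_A+I_\Phi,\qquad I_A=I(A_1^n;\Y),\qquad I_\Phi=I(\Phi_1^n;\Y|A_1^n).
\end{align}
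The \emph{phase jumps} $D_1=\Phi_1$ and $D_m=\Phi_m-\Phi_{m-1}$ (mod $2\pi$) are also i.i.d.\ uniform. The chain rule gives
\begin{align}
\sum_{m=2}^nI(D_m;\Y|A_1^n)\le I_\Phi\le\sum_{m=2}^nI\big(D_m;\Y\,\big|\,A_1^n,(D_i)_{i\ne m}\big). \label{eq:chain}
\end{align}
The term $m=1$ vanishes because $\Theta(0)$ is uniform.

\section{Capacity at High SNR}\label{sec:res}
Define
\begin{align}
s=\frac{L^{3/2}}{\gamma},\qquad M=s\log\Big(1+\frac{\sqrt\rho}{s}\Big),\qquad \Lambda=\min\Big\{\rho,\ \sqrt{\rho/\gamma},\ L/\gamma\Big\},
\end{align}
with $M=\sqrt\rho$ if $L=\infty$. Both $M$ and $\Lambda$ are bounded below by positive constants.

\begin{theorem}\label{th:gap}
For the rectangular pulse and all $\rho\ge1$, $0<\gamma\le\gamma_0$ and $1\le L\le\infty$,
\begin{align}
\Big|C_L(\rho)-\log M-\tfrac12\log\Lambda\Big|\le c.
\end{align}
\end{theorem}

For fixed $\gamma$ and $L=\lceil\rho^\alpha\rceil$, the pre-log therefore equals (\ref{eq:prelog}) for every $\alpha\ge0$. For $\alpha<1/3$ we obtain more precisely $C_L(\rho)=2\alpha\log\rho+\log\log\rho+O(1)$.

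To describe the constant term, define for $a,x,y>0$ and $0\le p\le1$
\begin{align}
v(a)=\sqrt{\frac{\gamma}{2a^2}+\frac{\gamma^2\Delta^2}{12}},\qquad u_p(x)=\sqrt{\frac p{x^2}+1-p},\qquad q_p(x,y)=\frac1{\sqrt{u_p(x)+u_p(y)}}.
\end{align}
Let $\lambda_p(\theta)$ be the largest eigenvalue of the integral operator on $L^2(0,\infty)$ with kernel $q_p(x,y)e^{-\theta(x^2+y^2)/2}$, and let
\begin{align}
\Gamma(p)=\min_{\theta>0}\big\{\theta+\log\lambda_p(\theta)\big\}.
\end{align}

\begin{theorem}\label{th:exact}
Consider the rectangular pulse and fix $\gamma$. Let $\rho\to\infty$ with $L^3/\rho\to\infty$, where $L=\infty$ is allowed. Then, with $p=(1+\gamma\rho\Delta^2/6)^{-1}$,
\begin{align}
C_L(\rho)=\frac12\log\frac{2\rho}{e^2\,v(\sqrt\rho)}+\Gamma(p)+o(1). \label{eq:exact}
\end{align}
In particular, if $L=\infty$ or $L/\sqrt\rho\to\infty$, then
\begin{align}
C_L(\rho)=\frac34\log\rho-\frac14\log(\beta\Ts)+\chi+o(1),\qquad \chi=\log\lambda_1(1)+\frac14\log\frac{256}{27\pi e}, \label{eq:34}
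\end{align}
and $-0.871<\chi<-0.868$. If instead $L/\sqrt\rho\to0$, then
\begin{align}
C_L(\rho)=\frac12\log\frac{\sqrt3\,\rho L}{2e\,\beta\Ts}+o(1). \label{eq:mid}
\end{align}
\end{theorem}

For a general pulse, define the edge energy
\begin{align}
\mathcal E(\tau)=\min\Big\{\int_0^\tau|g|^2,\ \int_{1-\tau}^1|g|^2\Big\},
\end{align}
and let $\tau_\rho\in(0,1]$ be the unique solution of $\rho\,\tau\,\mathcal E(\tau)=1$.

\begin{theorem}\label{th:pulse}
For every unit-energy pulse supported on $[0,1)$ and every $\rho\ge1$,
\begin{align}
\Big|C_\infty(\rho)-\tfrac12\log(\rho/\tau_\rho)\Big|\le c,
\end{align}
where $c$ depends only on $\gamma$.
\end{theorem}

\section{Upper Bound}\label{sec:up}
In this section $L$ is finite unless stated otherwise. The output densities are then Gaussian mixtures, so they are positive and smooth in the input.

\subsection{Mutual Information and Fisher Information}
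Part (a) of the next lemma is a weighted form of a bound of G\'orecki et al.\ \cite{Gor24}. Part (b) is a periodic form of Efroimovich's inequality \cite{Efr79}; see also \cite{Lu24}.

\begin{lemma}\label{lem:info}
Let $p(y|\cdot)$ be a positive density that is smooth in its parameter.

(a) If $A\ge0$ and $p(y|a)$ has Fisher information $J(a)$, then
\begin{align*}
I(A;Y)\le\frac{\E A^2}{\rho}+\log\Big(1+\int_0^\infty e^{-a^2/\rho}\sqrt{J(a)}\,da\Big).
\end{align*}

(b) If $D$ is uniform on the circle and the Fisher information is at most $J$ everywhere, then $I(D;Y)\le\frac12\log\big(2\pi(1+J)/e\big)$.
\end{lemma}

\begin{IEEEproof}
(a) Let $Q(y)=\sup_ae^{-a^2/\rho}p(y|a)$. Since the weight decreases,
\begin{align*}
Q(y)\le p(y|0)+\int_0^\infty e^{-a^2/\rho}\,|\partial_ap(y|a)|\,da.
\end{align*}
Moreover, $\int|\partial_ap|\,dy\le\sqrt{J(a)}$ by the Cauchy--Schwarz inequality. Using $Q/\!\int\! Q$ as an auxiliary output density gives $I(A;Y)\le\E\log\frac{p(Y|A)}{Q(Y)}+\log\int Q$. The first term is at most $\E A^2/\rho$.

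(b) Let $U$ be independent of $(D,Y)$ with density $\omega(u)=\cos^2(u/2)/\pi$ on $(-\pi,\pi)$. This density has Fisher information $1$. Put $Z=D-U$ (mod $2\pi$). Then $h(D|Y)\ge h(U|Y,Z)$.

The density of $U$ given $(Y,Z)=(y,z)$ is proportional to $\omega(u)p(y|z+u)$, which is continuously differentiable on the real line. Its Fisher information, averaged over $(Y,Z)$, is at most $1+J$, because the score of $p$ has zero mean given $(U,D)$. Stam's inequality \cite{Stam59} states that a density with Fisher information $J'$ has entropy at least $\frac12\log(2\pi e/J')$. By Jensen's inequality, $h(U|Y,Z)\ge\frac12\log(2\pi e/(1+J))$. Subtract this from $h(D)=\log2\pi$.
\end{IEEEproof}

We bound Fisher informations as follows. Suppose that
\begin{align*}
\frac{d}{du}\E_u[\varphi(Y)]=\E_u[\varphi(Y)S]
\end{align*}
for all smooth compactly supported $\varphi$. Then the score is $\E[S|Y]$, so the Fisher information is at most $\E S^2$. The next lemma supplies such variables $S$ for the filtered phase noise. It is proved in Appendix A.

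\begin{lemma}\label{lem:fade}
Let $0<\varepsilon^2\le\gamma_0$. There are functionals $S_1,S_2$ of $B$ with $\E S_1^2\le c\varepsilon^{-4}$ and $\E S_2^2\le c\varepsilon^{-2}$ such that, for every bounded smooth $\psi$ with bounded derivatives, we have at $u=0$
\begin{align*}
\frac d{du}\E\,\psi(e^uF,W)=\E[\psi(F,W)S_1],\qquad \frac d{du}\E\,\psi(e^{ju}F,W+u)=\E[\psi(F,W)S_2].
\end{align*}
Moreover, $\Re[F]$ has a density bounded by $c\varepsilon^{-2}$.
\end{lemma}

\subsection{Amplitude Modulation}
Revealing $\Phi_1^n$ and the path $\Theta$ gives, for every pulse and every $L\le\infty$,
\begin{align}
I_A\le I(A_1^n;A_1^n+Z_1^n)\le\frac n2\log(1+2\rho), \label{eq:coh}
\end{align}
where the $Z_m$ are i.i.d.\ real Gaussian with mean $0$ and variance $1/2$.

For the rectangular pulse, we reveal instead only $\Phi_1^n$, $\Theta_1$ and the increments $W_k$. After derotation, the channel is memoryless. The amplitude $a$ produces $L$ independent copies of $(a\Delta F_k+N_k,W_k)$.

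One copy has Fisher information at most $2\Delta$, as is seen by revealing $F_k$. By Lemma \ref{lem:fade} with $S=S_1/a$, it also has Fisher information at most $c/(a^2\varepsilon^4)$. Since $L/\varepsilon^4=s^2$, we obtain
\begin{align}
\sqrt{J(a)}\lesssim\min\{1,s/a\}\lesssim\frac1{1+a/s}.
\end{align}
The last function decreases, and its integral over $[0,\sqrt\rho]$ is $M$. Its integral against $e^{-a^2/\rho}$ is therefore at most $M\sum_{i\ge0}e^{-i^2}\le2M$. Lemma \ref{lem:info}(a) and the power constraint give
\begin{align}
I_A\le n(\log M+c). \label{eq:ampup}
\end{align}
For $L=\infty$, this follows from (\ref{eq:coh}).

\subsection{Phase Modulation}
Fix $m\ge2$, the amplitudes, and all jumps except $D_m$. Let $J_m$ be the supremum of the Fisher information of $\Y$ about $D_m$. Adding $u$ to $D_m$ rotates the signal by $u$ from time $t_0=m-1$ onward.

For the rectangular pulse, let $k$ be the first sample of symbol $m$. In (\ref{eq:dt}), this rotation has the same effect as replacing $(F_k,W_k)$ by $(e^{ju}F_k,W_k+u)$. Lemma \ref{lem:fade}, applied with all other variables fixed, gives
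\begin{align}
J_m\le cL/\gamma. \label{eq:J1}
\end{align}

A second bound holds for every pulse. Let $\eta_+,\eta_-$ be real Lipschitz functions on $[0,1]$ with $\eta_\pm(1)=0$ and $\eta_+(0)+\eta_-(0)=1$. Put $\eta(t)=\eta_+(t-t_0)$ on $[t_0,t_0+1]$, $\eta(t)=-\eta_-(t_0-t)$ on $[t_0-1,t_0)$, and $\eta=0$ elsewhere. Then $f(t)=1\{t\ge t_0\}-\eta(t)$ is Lipschitz and $f(0)=0$. The derivative of $Y_k$ with respect to $D_m$ is
\begin{align*}
j\int_{I_k}fXe^{j\Theta}dt+\mu_k,\qquad \mu_k=j\int_{I_k}\eta Xe^{j\Theta}dt.
\end{align*}
The first term is the derivative along the shift $\Theta\to\Theta+uf$. The second is the derivative along the shift $N_k\to N_k+u\mu_k$. Gaussian integration by parts (the Cameron--Martin formula) shows that we may take
\begin{align*}
S=\frac1\gamma\int f'\,d\Theta+\frac2\Delta\sum_k\Re[\mu_k^*N_k].
\end{align*}
The two terms are uncorrelated, so
\begin{align}
J_m\le\frac1\gamma\int_0^1(\eta_+'^2+\eta_-'^2)+\frac2\Delta\sum_k\E|\mu_k|^2
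\le\frac1\gamma\int_0^1(\eta_+'^2+\eta_-'^2)+2\int\eta^2|X|^2. \label{eq:J2}
\end{align}
The last bound follows from the Cauchy--Schwarz inequality and does not depend on $L$.

Let $0<\tau\le1$. Take one of $\eta_\pm$ to be $(1-t/\tau)^+$, on the side with less edge energy, and take the other to be zero. Then
\begin{align}
J_m\le\frac1{\gamma\tau}+2(A_{m-1}^2+A_m^2)\,\mathcal E(\tau). \label{eq:J3}
\end{align}
By (\ref{eq:chain}), Lemma \ref{lem:info}(b) and Jensen's inequality, we have for all $L\le\infty$
\begin{align}
I_\Phi\le\frac n2\log\Big(1+\frac1{\gamma\tau}+4\rho\,\mathcal E(\tau)\Big)+cn. \label{eq:phup}
\end{align}

Choosing $\tau=\tau_\rho$ and adding (\ref{eq:coh}) proves the upper bound of Theorem \ref{th:pulse}.

For Theorem \ref{th:gap}, suppose first that $\gamma\rho\ge1$. Then $\Lambda=\min\{\sqrt{\rho/\gamma},L/\gamma\}$. We use (\ref{eq:phup}) with $\tau=(\gamma\rho)^{-1/2}$, or (\ref{eq:J1}), to get $I_\Phi\le n(\frac12\log\Lambda+c)$, and we add (\ref{eq:ampup}). If $\gamma\rho<1$, then $\Lambda=\rho$ and $s\ge\sqrt\rho$, so $M\ge\sqrt\rho\log2$. The coherent bound $C_L\le\log(1+\rho)$ then suffices.

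\subsection{The Constant Term}
Assume the hypotheses of Theorem \ref{th:exact}. Terms $o(1)$ vanish as $\rho\to\infty$, uniformly in $n$ and the input. Terms $O_\rho(1)$ are bounded in $n$ for fixed $\rho$. Let $\Pi$ replace a function by its average on each sample interval, with $\Pi$ the identity if $L=\infty$. Define
\begin{align*}
\mathcal Q_a(\eta)=\int_0^1\Big[\frac{\eta'^2}{\gamma}+2a^2(\Pi\eta)^2+a^2\gamma\Delta\,\eta^2\Big],\qquad \kappa(a)=\frac1a+\Delta+a^2\Delta^3.
\end{align*}
The next two lemmas are proved in Appendices B and C.

\begin{lemma}\label{lem:kal}
Suppose that $v=v(a)$ is smaller than a suitable constant depending on $\gamma$.

(a) There is a Lipschitz function $\eta_a$ on $[0,1]$ with $\eta_a(0)=1$, $\eta_a(1)=0$ and $\mathcal Q_a(\eta_a)\le e^{c\kappa(a)}/v$.

(b) There is a real function $w=\Pi w$ on $[0,1]$ with $\int_0^1w=1$, $|w(t)|\le cv^{-1}e^{-\gamma t/(4v)}$ and
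\begin{align*}
\gamma\int_0^1\Big(\int_t^1w\Big)^2dt+\frac1{2a^2}\int_0^1w^2\le v(1+cv).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:gibbs}
Fix $p\in[0,1]$. For positive random variables with $\frac1n\sum_m\E\xi_m^2\le1$,
\begin{align*}
\Psi(\xi_1^n):=h(\xi_1^n)+\sum_{m=2}^n\E\log q_p(\xi_{m-1},\xi_m)\le n\Gamma(p)+O(1)
\end{align*}
as $n\to\infty$, uniformly in their distribution. There is a stationary Markov chain with $\E\xi_m^2=1$ for which $\Psi(\xi_1^n)=n\Gamma(p)+O(1)$. The function $\Gamma$ is continuous.
\end{lemma}

We have $\E e^{j(\Theta(t)-\Theta(t'))}=e^{-\gamma|t-t'|/2}$, which is within $\gamma\Delta/2$ of $1$ on a sample interval. Hence
\begin{align*}
\E\Big|\int_{I_k}\eta e^{j\Theta}\Big|^2\le\Big(\int_{I_k}\eta\Big)^2+\frac{\gamma\Delta^2}2\int_{I_k}\eta^2 .
\end{align*}
The first inequality in (\ref{eq:J2}) now gives $J_m\le\mathcal Q_{A_m}(\eta_+)+\mathcal Q_{A_{m-1}}(\eta_-)$. For $L=\infty$, the second inequality in (\ref{eq:J2}) gives this bound, with $\Delta=0$, for every finite sampling rate. The resulting bound on $I_\Phi$ thus holds for $L=\infty$ as well.

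Put $b_m=A_m+\rho^{1/4}$ and $v_m=v(b_m)$. Then $v_m\to0$ uniformly. Choose
\begin{align*}
\eta_+=\frac{v_m\,\eta_{b_m}}{v_{m-1}+v_m},\qquad \eta_-=\frac{v_{m-1}\,\eta_{b_{m-1}}}{v_{m-1}+v_m}.
\end{align*}
Since $\mathcal Q_a$ increases with $a$ and $v(a)\lesssim\kappa(a)$, Lemma \ref{lem:kal}(a) yields
\begin{align*}
1+J_m\le\frac{\exp\big(c\kappa(b_{m-1})+c\kappa(b_m)\big)}{v_{m-1}+v_m}.
\end{align*}
The power constraint gives $\frac1n\sum_m\E\kappa(b_m)\le\rho^{-1/4}+\Delta+4\rho\Delta^3=o(1)$. By (\ref{eq:chain}) and Lemma \ref{lem:info}(b),
\begin{align}
I_\Phi\le\frac12\sum_{m=2}^n\E\log\frac{2\pi/e}{v_{m-1}+v_m}+n\,o(1). \label{eq:phsharp}
\end{align}

Next, let $U_m=|b_m+Z_m|$. The sign of $b_m+Z_m$ has entropy $o(1)$, so (\ref{eq:coh}) gives
\begin{align}
I_A\le h(U_1^n)-\frac n2\log(\pi e)+n\,o(1). \label{eq:ampsharp}
\end{align}
We have $v_m\ge v(U_m)\min\{1,U_m/b_m\}$. Also $\E(-\log|1+Z_m/b|)^+\to0$ as $b\to\infty$. We may therefore replace each $v_m$ in (\ref{eq:phsharp}) by $v(U_m)$, at a cost of $n\,o(1)$.

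Finally, let $\xi_m=U_m/(t\sqrt\rho)$, where $t^2=(1+\rho^{-1/4})^2+1/(2\rho)$. Then $t\to1$ and $\frac1n\sum_m\E\xi_m^2\le1$. The choice of $p$ gives
\begin{align}
v(x\sqrt\rho)=v(\sqrt\rho)\,u_p(x), \label{eq:scale}
\end{align}
and thus $v(U_m)\ge v(\sqrt\rho)u_p(\xi_m)/t$. Adding (\ref{eq:phsharp}) and (\ref{eq:ampsharp}), we obtain
\begin{align*}
I_A+I_\Phi\le\frac n2\log\frac{2\rho}{e^2v(\sqrt\rho)}+\Psi(\xi_1^n)+n\,o(1)+O_\rho(1).
\end{align*}
Lemma \ref{lem:gibbs} gives the upper bound in (\ref{eq:exact}).

\section{Lower Bound}\label{sec:low}
In this section, either the pulse is rectangular or $L=\infty$. All statistics below are then functions of $\Y$.

\subsection{Amplitude Modulation}
Consider one symbol and drop its index. Split its interval into $K\le L$ blocks of length at most $2/K$, each a union of sample intervals if $L<\infty$. Let $e_i$ be the pulse energy in block $i$, and omit blocks with $e_i=0$. The block matched filters give
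\begin{align*}
\tilde Y_i=e_i^{-1/2}\int_{\text{block }i}g^*\,dR=X\sqrt{e_i}\,\tilde F_i+\tilde N_i.
\end{align*}
Here the $\tilde N_i$ are i.i.d.\ with unit variance, and $\tilde F_i$ is the average of $e^{j\Theta}$ over the block with weight $|g|^2/e_i$. Let $G=\sum_ie_i|\tilde F_i|^2$ and $\bar G=\E G$.

The $|\tilde F_i|$ are independent and $\E|\tilde F_i|^2\ge e^{-\gamma/K}$. Moreover, $1-|\tilde F_i|^2$ lies between $0$ and the weighted average of $\frac12(\Theta(t)-\Theta(t'))^2$ over pairs of times in the block. Its second moment is thus at most $3\gamma^2/K^2$. It follows that
\begin{align}
e^{-\gamma/K}\le\bar G\le1,\qquad \Var\,G\le\begin{cases}3\gamma^2/K^2&\text{for every pulse,}\\ 6\gamma^2/K^3&\text{for the rectangular pulse.}\end{cases} \label{eq:G}
\end{align}

We estimate $A$ by $\hat A=\|\tilde Y\|/\sqrt{\bar G}$. Condition on $\Theta$ and on $X$, with $|X|=a$. The Gaussian Poincar\'e inequality states that a $1$-Lipschitz function of i.i.d.\ real Gaussians of variance $1/2$ has variance at most $1/2$. This applies to $\|\tilde Y\|$. By Jensen's inequality, the conditional mean $\nu$ of $\|\tilde Y\|$ satisfies $a^2G\le\nu^2\le a^2G+K$. Hence
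\begin{align*}
\big|\nu-a\sqrt{\bar G}\big|\le\frac{a^2|G-\bar G|+K}{a\sqrt{\bar G}},
\end{align*}
and averaging over $\Theta$ gives
\begin{align}
\E\big[(\hat A-a)^2\,\big|\,A=a\big]\le\frac1{2\bar G}+\frac2{\bar G^2}\Big(a^2\,\Var\,G+\frac{K^2}{a^2}\Big). \label{eq:mse}
\end{align}
If the mean squared error is at most $\sigma^2$ for every symbol, the Gaussian entropy bound gives
\begin{align}
I_A\ge h(A_1^n)-\frac n2\log(2\pi e\sigma^2). \label{eq:amplow}
\end{align}

For Theorem \ref{th:pulse}, and for Theorem \ref{th:gap} with $s\ge\sqrt\rho$, we take $A_m$ i.i.d.\ uniform on $[\sqrt\rho/2,\sqrt\rho]$ and $K=\min\{L,\lceil\sqrt\rho\,\rceil\}$. By (\ref{eq:G}), the right side of (\ref{eq:mse}) is bounded. Therefore
\begin{align}
I_A\ge n\big(\tfrac12\log\rho-c\big)\ge n(\log M-c). \label{eq:A1}
\end{align}

For Theorem \ref{th:gap} with $s<\sqrt\rho$, we take $\log A_m$ i.i.d.\ uniform on $[\log(s/2),\log\sqrt\rho]$, as for regular fading \cite{LM03}, and $K=L$. Let $T=\hat A/A$. Since $L\le\gamma_0s$, (\ref{eq:G}) and (\ref{eq:mse}) give $\E(T-1)^2\lesssim s^{-2}$. In particular, $\Pr[T<1/2]\lesssim s^{-2}$.

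We also need to control very small $T$. Given $A$, we have $\bar GT^2=\frac1L\sum_k|F_k+N_k'|^2$, where the rescaled and derotated noises $N_k'$ are independent of the $F_k$. If $T<t$, then at least half of the terms are smaller than $2t^2$. Markov's inequality and the density bound of Lemma \ref{lem:fade} give $\Pr[T<t]\lesssim t/\varepsilon^2\le st$. For $t\le1/2$, the two bounds combine to
\begin{align*}
\Pr[T<t]\lesssim(s^{-2})^{2/3}(st)^{1/3}=t^{1/3}/s.
\end{align*}
Since $|\log T|\le2|T-1|+(-\log2T)^+$, we obtain
\begin{align*}
\E|\log T|\le2\,\E|T-1|+\int_0^{1/2}\Pr[T<t]\,\frac{dt}t\lesssim\frac1s .
\end{align*}
Consequently,
\begin{align}
\frac{I_A}n\stackrel{(a)}\ge h(\log A)-h(\log T)\stackrel{(b)}\ge\log\log\frac{2\sqrt\rho}s-\log\big(2e\,\E|\log T|\big)\ge\log M-c. \label{eq:A2}
\end{align}
Step $(a)$ uses the independence of the amplitudes and $h(\log A|\hat A)\le h(\log T)$. Step $(b)$ holds because the Laplace density maximizes entropy for a given absolute moment.

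\subsection{Phase Modulation}
Condition on $A_1^n$ and let $t_0=m-1$. Let $w=\Pi w$ be a real weight on $[0,1]$ with $\int w=1$ that vanishes where $g$ does. Then
\begin{align*}
\int_0^1\frac{w(t)}{g(t)}\,dR(t_0+t)=X_me^{j\Theta(t_0)}(1+\zeta_+),\qquad
\zeta_+=\int_0^1w(t)\big(e^{j(\Theta(t_0+t)-\Theta(t_0))}-1\big)dt+N_+ ,
\end{align*}
where $N_+$ is circularly-symmetric Gaussian with variance $A_m^{-2}\int w^2/|g|^2$. The same construction, run backward from $t_0$, gives $X_{m-1}e^{j\Theta(t_0)}(1+\zeta_-)$ with $\zeta_-$ independent of $\zeta_+$.

The difference of the two angles estimates $D_m$ with error $\arg(1+\zeta_+)-\arg(1+\zeta_-)$. Let $V_m$ be the second moment of this error given $A_1^n$. By (\ref{eq:chain}) and the Gaussian entropy bound,
\begin{align}
I_\Phi\ge\frac12\sum_{m=2}^n\E\log\frac{2\pi/e}{V_m}. \label{eq:phlow}
\end{align}

Take $w$ proportional to $|g|^2$ within distance $\tau$ of $t_0$, and zero elsewhere. Suppose all amplitudes are at least $a_0$. Using $|\arg(1+\zeta)|\le\pi|\zeta|$, we get
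\begin{align}
V_m\lesssim\gamma\tau+\frac1{a_0^2\,\mathcal E(\tau)}.
\end{align}
We choose $\tau$ as follows.
\begin{itemize}
\item For Theorem \ref{th:pulse}, $a_0=\sqrt\rho/2$, and $\tau=\tau_\rho$ gives $V_m\lesssim\tau_\rho$.
\item For Theorem \ref{th:gap} with $s\ge\sqrt\rho$, again $a_0=\sqrt\rho/2$. Let $\tau$ be $\min\{1,(\gamma\rho)^{-1/2}\}$, rounded up to a multiple of $\Delta$ if $L<\infty$. Then $V_m\lesssim\gamma/L+\sqrt{\gamma/\rho}+1/\rho\lesssim1/\Lambda$.
\item For Theorem \ref{th:gap} with $s<\sqrt\rho$, we have $a_0=s/2$. Then $\tau=\Delta$ gives $V_m\lesssim\gamma/L+\gamma^2/L^2\lesssim1/\Lambda$.
\end{itemize}
Combining (\ref{eq:phlow}) with (\ref{eq:A1}) or (\ref{eq:A2}) completes the proofs of Theorems \ref{th:gap} and \ref{th:pulse}.

\subsection{The Constant Term}
Let $\xi_1^n$ be the Markov chain of Lemma \ref{lem:gibbs}, and choose
\begin{align*}
A_m=\sqrt\rho\,\frac{\xi_m+\delta}{1+\delta},\qquad \delta=\rho^{-1/20},\qquad K=\min\{L,\lceil\rho^{2/5}\rceil\}.
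\end{align*}
Then $\E A_m^2\le\rho$ and $A_m^2\ge\rho^{9/10}/4$. We have $\bar G\to1$, $\rho/K^3\to0$ and $K^2/A_m^2\lesssim\rho^{-1/10}$. The average of (\ref{eq:mse}) is therefore at most $1/2+o(1)$, and (\ref{eq:amplow}) gives
\begin{align}
I_A\ge h(\xi_1^n)+\frac n2\log\frac\rho{\pi e}-n\,o(1). \label{eq:A3}
\end{align}

For the phase, we use the weight of Lemma \ref{lem:kal}(b), with $a=A_m$ after $t_0$ and $a=A_{m-1}$ before $t_0$. Write $v=v(A_m)$, which tends to zero uniformly. The bound on $|w|$ gives $\int|w|\,t\,dt\lesssim v$ and $\int|w|\sqrt t\,dt\lesssim\sqrt v$. By Minkowski's inequality, $(\E|\zeta_+|^4)^{1/2}\lesssim v$.

For all complex $\zeta$ and real $x$, we have $|\arg(1+\zeta)-\Im\zeta|\lesssim|\zeta|^2$ and $|\sin x-x|\le x^2$. Hence $\arg(1+\zeta_+)$ differs from
\begin{align*}
\int_0^1w(t)\big(\Theta(t_0+t)-\Theta(t_0)\big)dt+\Im[N_+]
\end{align*}
by a term whose root-mean-square value is at most $cv$. The displayed variable has mean zero, and its variance is the left side of the inequality in Lemma \ref{lem:kal}(b). The same holds, independently, for $\zeta_-$. Using (\ref{eq:scale}) and the monotonicity of $u_p$, we obtain
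\begin{align*}
V_m\le\big(v(A_{m-1})+v(A_m)\big)(1+o(1))\le v(\sqrt\rho)\big(u_p(\xi_{m-1})+u_p(\xi_m)\big)(1+o(1)).
\end{align*}
Adding (\ref{eq:phlow}) and (\ref{eq:A3}) yields
\begin{align*}
I_A+I_\Phi\ge\frac n2\log\frac{2\rho}{e^2v(\sqrt\rho)}+\Psi(\xi_1^n)-n\,o(1)-O_\rho(1).
\end{align*}
With Lemma \ref{lem:gibbs}, this proves (\ref{eq:exact}). The special cases (\ref{eq:34}) and (\ref{eq:mid}) are evaluated in Appendix C.

\section{Discussion}\label{sec:disc}
Theorem \ref{th:gap} identifies two thresholds. By (\ref{eq:ampup}), $L$ must be at least of order $\SNR^{1/3}$ for amplitude modulation to contribute $\frac12\log\SNR-O(1)$. The sampling rate used in \cite{GK17} is thus necessary. The receiver comes within a constant of the unrestricted capacity exactly when $L$ is at least of order $\SNR^{1/2}$. For fixed $L$, including the matched filter, the capacity is $\log\log\SNR+O(1)$, as was suspected in \cite{GK17}. The simplified model overestimates the pre-log for $\alpha<1/3$ and predicts it correctly otherwise.

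Theorem \ref{th:pulse} shows that every time-limited pulse achieves pre-log $1/2$ with an unrestricted receiver, which supports the conjecture in \cite{GK13}. The value $3/4$, however, depends on the pulse. Suppose that near both edges $|g|$ is comparable to the $d$th power of the distance to the edge, where $d>-1/2$. Then $\tau_\rho$ is of order $\rho^{-1/(2d+2)}$, and the pre-log is
\begin{align*}
\frac12+\frac1{4(d+1)}.
\end{align*}
This takes every value in $(1/2,1)$. A guard interval gives exactly $1/2$. The cosine-squared pulse simulated in \cite{GK17} has $d=2$, so its pre-log is $7/12$.

Some questions remain. For $L=O(\SNR^{1/3})$ we have determined the capacity only up to a bounded term, and we have not evaluated the constant in Theorem \ref{th:gap}. Pulses that overlap in time, and in particular bandlimited pulses, are not covered.

\section{Conclusion}\label{sec:conc}
We derived matching upper and lower bounds for the Wiener phase noise channel without neglecting the receive filter. For rectangular pulses, they give the capacity to within a constant at every sampling rate, and up to a vanishing term when the sampling rate grows faster than the cube root of the SNR. No receiver exceeds pre-log $3/4$ with these pulses. For other time-limited pulses, the pre-log is set by the energy at the pulse edges.

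\section*{Appendix}
\subsection{Proof of Lemma \ref{lem:fade}}
Define $H=(H_1,H_2,H_3)$ by
\begin{align*}
H_1=\int_0^1\frac{1-\cos\varepsilon B}{\varepsilon^2}\,dt,\qquad H_2=\int_0^1\frac{\sin\varepsilon B}{\varepsilon}\,dt,\qquad H_3=B(1),
\end{align*}
so that $F=1-\varepsilon^2H_1+j\varepsilon H_2$ and $W=\varepsilon H_3$. As functions of $B$, the integrands and all their derivatives are bounded by polynomials, uniformly in $\varepsilon^2\le\gamma_0$. Every Malliavin--Sobolev norm of $H$ is therefore uniformly bounded.

We use the following integration-by-parts formula \cite[Prop.~2.1.4]{Nua06}. Suppose that $H$ and a scalar $V$ have finite Malliavin--Sobolev norms of all orders, and that the inverse of the Malliavin matrix $\mathcal M$ of $H$ has moments of all orders. Then, for smooth $\psi$ with polynomially bounded derivatives,
\begin{align}
\E[V\,\partial_i\psi(H)]=\E[\psi(H)\,S_{i,V}], \label{eq:ibp}
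\end{align}
where $\E S_{i,V}^2$ is bounded in terms of finitely many of those norms and moments.

We show that the moments of $\mathcal M^{-1}$ are bounded uniformly in $\varepsilon$. For a unit vector $z\in\mathbb R^3$, we have $z^T\mathcal Mz=\int_0^1u^2$, where
\begin{align*}
u(t)=z_3+\int_t^1\Big(z_1\frac{\sin\varepsilon B}\varepsilon+z_2\cos\varepsilon B\Big).
\end{align*}
Let $[\,\cdot\,]$ be the H\"older seminorm of exponent $1/3$ on $[0,1]$. Put
\begin{align*}
b^*=1+[B],\qquad b_*=\min\{1,\max|B|\},\qquad \mathcal N=\max|u|+\max|u'|.
\end{align*}
Then $[u']\lesssim b^*$. Since $u(1)=z_3$ and $u'(0)=-z_2$, we have $|z_2|,|z_3|\le\mathcal N$, and hence $|z_1|\max|\sin\varepsilon B|/\varepsilon\le2\mathcal N$. The path $B$ is continuous and starts at zero, so $b_*\lesssim\max|\sin\varepsilon B|/\varepsilon$. Altogether, $b_*\lesssim\mathcal N$.

On an interval of length $\ell\le1$, some affine function approximates $u$ to within $\ell^{4/3}[u']$, and its slope approximates $u'$ to within $\ell^{1/3}[u']$. The values and the slope of an affine function on that interval are at most $c\ell^{-3/2}$ times its $L^2$ norm there. Therefore
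\begin{align*}
b_*\lesssim\mathcal N\lesssim\ell^{-3/2}\Big(\int_0^1u^2\Big)^{1/2}+\ell^{1/3}b^*.
\end{align*}
Taking $\ell$ to be a small multiple of $(b_*/b^*)^3$ gives $(b_*/b^*)^{12}\lesssim z^T\mathcal Mz$ for all unit $z$. The variable $b^*$ has moments of all orders. So does $1/b_*$, because $\Pr[\max|B|<x]\le\frac4\pi e^{-\pi^2/(8x^2)}$. Thus (\ref{eq:ibp}) holds with $\E S_{i,V}^2\le c$ for $V\in\{1,H_1,H_2\}$.

In the coordinates $H$, the two transformations in the lemma are generated by the vector fields
\begin{align*}
\big(H_1-\varepsilon^{-2},\ H_2,\ 0\big)\qquad\text{and}\qquad\big(\varepsilon^{-1}H_2,\ \varepsilon^{-1}-\varepsilon H_1,\ \varepsilon^{-1}\big).
\end{align*}
Applying (\ref{eq:ibp}) term by term gives $S_1$ and $S_2$ with the stated bounds. Finally, (\ref{eq:ibp}) gives $|\E\psi'(H_1)|\le c\sup|\psi|$. Hence $H_1$ has a density bounded by $c$, and $\Re[F]$ has a density bounded by $c\varepsilon^{-2}$.

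\subsection{Proof of Lemma \ref{lem:kal}}
We first work on $[0,\infty)$, where the functions below come from the steady-state Kalman filter of the linearized problem. If $\Delta>0$, put
\begin{align*}
\sigma=\frac{\gamma\Delta}{2v}\in(0,\sqrt3),\qquad r=\frac{1-\sigma}{1+\sigma},
\end{align*}
and let $\Omega$ be the piecewise linear function with $\Omega(k\Delta)=r^k$. If $\Delta=0$, let $\Omega(t)=e^{-\gamma t/v}$. Define $w_0=-\Omega'$ and $\eta_0(t)=(\gamma/v)\int_t^\infty\Omega$.

For $\Delta>0$, summing geometric series gives
\begin{align*}
\int_0^\infty\Omega^2=\Delta\Big(\frac1{4\sigma}+\frac\sigma{12}\Big),\qquad\int_0^\infty w_0^2=\frac\sigma\Delta,\qquad\eta_0(k\Delta)=r^k.
\end{align*}
On $[k\Delta,(k+1)\Delta)$ we find
\begin{align*}
w_0=\frac\gamma v\,\frac{r^k}{1+\sigma},\qquad \Pi\eta_0=\Big(1-\frac{\sigma^2}3\Big)\frac{r^k}{1+\sigma}.
\end{align*}
Since $1-\sigma^2/3=\gamma/(2a^2v^2)$, we have $\Pi\eta_0=w_0/(2a^2v)$. It follows that
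\begin{align}
\int_0^\infty\Big[\gamma\Omega^2+\frac{w_0^2}{2a^2}\Big]=v,\qquad \int_0^\infty\Big[\frac{\eta_0'^2}\gamma+2a^2(\Pi\eta_0)^2\Big]=\frac1v. \label{eq:ric}
\end{align}
For $\Delta=0$, these identities follow by direct integration.

We have $|r|\le e^{-\sigma/2}$ and $\Delta\lesssim v$. Hence $|\Omega|$, $|\eta_0|$ and $v|w_0|$ are at most $ce^{-\gamma t/(4v)}$. In particular, $|\Omega(1)|,|\eta_0(1)|\lesssim v^4$.

For (b), take $w=w_0/(1-\Omega(1))$ on $[0,1]$. Then $\int_t^1w=(\Omega(t)-\Omega(1))/(1-\Omega(1))$, and the claim follows from (\ref{eq:ric}).

For (a), take $\eta_a=(\eta_0-\eta_0(1))/(1-\eta_0(1))$. By (\ref{eq:ric}) and $\int\eta_0^2\lesssim v$, we have $v\mathcal Q_a(\eta_0)\le1+ca^2\Delta v^2$. Also $\mathcal Q_a(1)\lesssim a^2$. Since $\sqrt{\mathcal Q_a}$ is a seminorm,
\begin{align*}
\sqrt{v\mathcal Q_a(\eta_a)}\le(1+cv^4)\big(1+ca^2\Delta v^2+cav^4\big).
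\end{align*}
Each of $v^4$, $a^2\Delta v^2$ and $av^4$ is at most $c\kappa(a)$. To see this, use $v^2\lesssim a^{-2}+\Delta^2$ and $a\Delta^2\le\Delta+a^2\Delta^3$. This proves (a).

\subsection{Proof of Lemma \ref{lem:gibbs} and Evaluation of the Constants}
Let $\mathcal K_\theta$ denote the kernel $q_p(x,y)e^{-\theta(x^2+y^2)/2}$ and its operator. The function $u_p(x)$ lies between $1$ and $1/x$, so $q_p(x,y)^2\le\max\{1,x\}$. Thus $\mathcal K_\theta$ is Hilbert--Schmidt, and it is continuous in $(p,\theta)$ in that norm. It is positive semidefinite because
\begin{align*}
(u+u')^{-1/2}=\int_0^\infty(\pi t)^{-1/2}e^{-tu}e^{-tu'}dt.
\end{align*}
Testing with the indicator of $[\theta^{-1/2},2\theta^{-1/2}]$ shows that $\lambda_p(\theta)\ge c\,\theta^{-1/2}\min\{1,\theta^{-1/4}\}$. The minimum that defines $\Gamma(p)$ is therefore attained in a compact set of $\theta$ that does not depend on $p$, and $\Gamma$ is continuous.

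Let $\theta$ be a minimizer, and put $\lambda=\lambda_p(\theta)$ and $\phi(x)=e^{-\theta x^2/2}$. Nonnegativity of relative entropy gives
\begin{align*}
\Psi(\xi_1^n)-\theta\sum_m\E\xi_m^2\le\log\langle\phi,\mathcal K_\theta^{n-1}\phi\rangle\le(n-1)\log\lambda+\log\|\phi\|^2,
\end{align*}
which is the upper bound.

A compact positive semidefinite operator with a strictly positive kernel has a simple largest eigenvalue with a positive unit eigenfunction $f$ \cite[Thm.~XIII.43]{RS78}. A simple isolated eigenvalue of an analytic family is differentiable \cite[Sec.~XII.2]{RS78}, and here
\begin{align*}
\lambda_p'(\theta)=\langle f,(\partial_\theta\mathcal K_\theta)f\rangle=-\lambda\int x^2f^2 .
\end{align*}
At the minimizer we thus have $\int x^2f^2=1$. The density
\begin{align*}
\lambda^{1-n}f(x_1)f(x_n)\prod_{m=2}^n\mathcal K_\theta(x_{m-1},x_m)
\end{align*}
defines a stationary Markov chain with marginal $f^2$. Taking logarithms gives
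\begin{align*}
\Psi(\xi_1^n)=(n-1)(\theta+\log\lambda)+h(\xi_1).
\end{align*}
All terms are finite because $f=\mathcal K_\theta f/\lambda$ is bounded and $\E\xi_1^2=1$. This proves the lemma.

If $L/\sqrt\rho\to0$, then $p\to0$ and $v(\sqrt\rho)\sim\gamma\Delta/\sqrt{12}$. For $p=0$ the kernel has rank one and $\lambda_0(\theta)=\sqrt{\pi/(8\theta)}$. Hence $\Gamma(0)=\frac12\log(\pi e/4)$, which gives (\ref{eq:mid}).

If $L/\sqrt\rho\to\infty$, then $p\to1$ and $v(\sqrt\rho)\sim\sqrt{\gamma/(2\rho)}$. Since $q_1(x,y)=\sqrt{xy/(x+y)}$, scaling gives $\lambda_1(\theta)=\theta^{-3/4}\lambda_1(1)$. Hence $\Gamma(1)=\frac34\log(4e/3)+\log\lambda_1(1)$, which gives (\ref{eq:34}).

For $p=\theta=1$, the sum of the eigenvalues and the sum of their squares are
\begin{align*}
t_1&=\int_0^\infty\sqrt{x/2}\;e^{-x^2}dx\approx0.433250,\\
t_2&=\int_0^\infty\!\!\int_0^\infty\frac{xy}{x+y}\,e^{-x^2-y^2}dx\,dy=\frac{\sqrt\pi}4\Big(1-\frac{\log(1+\sqrt2)}{\sqrt2}\Big)\approx0.166954.
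\end{align*}
The eigenvalues are nonnegative, so $\lambda=\lambda_1(1)$ satisfies $t_2/t_1\le\lambda\le\sqrt{t_2}$ and $\lambda^2+(t_1-\lambda)^2\ge t_2$. Therefore $0.40780\le\lambda\le0.40861$, which gives the stated range for $\chi$.

\end{document}
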